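# Sharp regularity threshold for non-local evolution equations with singular integral and its application to traffic flow models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-local extensions of the Burgers traffic model whose kernel is a Cauchy singularity plus an arbitrary function of bounded variation. This class contains the coth model of Satsuma and Tomoeda and the elliptic model of Higashi. No exact linearisation and no monotonicity of the density are assumed. We first prove that every small-scale limit of a solution, taken backward in time, is the argument of a polynomial solution of the heat equation. We deduce a sharp threshold for global smoothness, which involves only the largest upward change of the initial density and the residue of the kernel. For data of finite variation, blow-up produces finitely many upward jumps, each an integer multiple of the threshold. As an application, the coth and elliptic models are globally solvable for all admissible densities if and only if $V_{\max}\delta\le\pi D$.

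## 1 Introduction

Drivers respond to the traffic at some distance from them, and the classical fluid description of a road [1] does not contain this effect. Satsuma and Tomoeda [2] included it in the Burgers model by means of a singular integral. Their equation for the density $\rho(x,t)$ has the form

$$
\rho_t=D\rho_{xx}+\Big(\mathrm{p.v.}\!\int_{-\infty}^{\infty}G(x-s)\rho_s(s,t)\,ds-V_c\Big)\rho_x, \tag{1.1}
$$

with the kernel

$$
G_1(x)=\frac A\delta\coth\frac{\pi x}{2\delta},\qquad A=\frac{V_{\max}\delta}{\rho_{\max}}. \tag{1.2}
$$

Here $D>0$ is the diffusion constant, $\delta>0$ measures the non-locality, and $V_{\max}$, $\rho_{\max}$ are the maximal velocity and density.

For this kernel, $\rho_x$ obeys the aggregation equation of Satsuma and Mimura [3], which a complex Cole–Hopf transformation linearises. They conjectured that a critical total population separates global existence from blow-up, and Wegert [4] proved it. Von Wolfersdorf [5] gave solution formulae and criteria for global existence in the linearisable periodic case. For the complex Burgers equation $q_t+qq_x=q_{xx}$ with integrable data, Poláčik and Šverák [6] proved global existence when $\int|\operatorname{Im}q_0|\le2\pi$, and showed that this constant is optimal. For $G=2A/(\pi x)$ and $\rho_x\ge0$ one obtains the logarithmic Keller–Segel equation, whose critical mass follows from entropy and moment identities [7, 8].

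Recently Higashi [9] derived the linearisation from a residue formula. He constructed $N$-shock solutions of total height below $\pi D/A$ and showed that they merge into a single shock. He also introduced the elliptic kernels

$$
G_k(x)=\frac A\delta\,\mathrm{ns}\Big(\frac{\pi x}{2\delta},k\Big)\,\mathbf 1_{\{|x|<2\delta K/\pi\}},\qquad 0\le k<1, \tag{1.3}
$$

where $K$ is the complete elliptic integral, and treated an example with $k=0$ and a specially chosen $V_c(x,t)$. He left two problems open: blow-up, and the solutions of the elliptic model.

The methods above do not reach the general solutions of that model. Linearisation requires a special kernel. The entropy method requires $\rho_x\ge0$, which on a ring road allows only constant densities. In this paper we treat every kernel of the form

$$
G(x)=\frac{2A}{\pi x}+g(x),\qquad g\text{ of bounded variation on }\mathbb R, \tag{1.4}
$$

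with a variable $V_c(x,t)$ and non-monotone data. The relevant quantity is the *rise*

$$
R(\rho)=\sup_{x\le x'}\big(\rho(x')-\rho(x)\big),
$$

which can be small while the amplitude and the total variation are arbitrarily large. For smooth bounded data we prove the following.

- If $R(\rho_0)<\pi D/A$, the solution is global and its gradient is bounded uniformly in time. For data of finite variation on the line or on a ring, global existence also holds at equality (Theorems 3.1 and 3.4).
- For every kernel (1.4), every larger value of the rise admits blow-up (Theorem 3.5).
- For data of finite variation, blow-up occurs at finitely many points. At each of them the density jumps upward by an integer multiple of $\pi D/A$, with an explicit limiting profile (Theorem 3.3).

For monotone data and the linearisable kernels, $\pi D/A$ is the known critical mass. To our knowledge, no sharp criterion was known for non-monotone data and general kernels.

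Several ideas come from earlier work. The passage to holomorphic functions is that of [3, 9], although we use it to linearise rescaled limits and not the equation itself. The combination of point selection, rescaling and a Liouville theorem follows [10]. The description of zeros of heat solutions by Hermite polynomials is classical, see [6]. Quantised collapse is familiar from the planar Keller–Segel system [11], and a related rigidity for a one-dimensional particle scheme is studied in [12].

Section 2 derives and solves the equation that governs small scales. Section 3 proves the results for general kernels, and Section 4 applies them to the traffic models. The last section contains concluding remarks.

## 2 Singular integral and holomorphic extension

In this section we show that the regular part of the kernel disappears at small scales, and we solve the limiting problem. We write $C_b^\infty$ for the smooth functions that are bounded together with all their derivatives. We put

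$$
\Lambda u(x)=\frac1{2\pi}\int_{-\infty}^\infty\frac{2u(x)-u(x+s)-u(x-s)}{s^2}\,ds .
$$

Thus $\Lambda u=\mathcal Hu_x$, where $\mathcal H$ is the Hilbert transform with kernel $1/(\pi x)$.

### 2.1 The normalised equation

As shown in Section 4, the function $u=A\rho/D$ satisfies, after a change of the time unit,

$$
u_t=u_{xx}+(2\Lambda u+b)u_x, \tag{2.1}
$$

$$
b=\mu*u+c. \tag{2.2}
$$

Here $\mu$ is a finite signed measure and $c\in C_b^\infty(\mathbb R\times[0,\infty))$. If $u$ solves (2.1), then

$$
u(x_0+rx,\,t_0+r^2t)\quad\text{solves (2.1) with drift}\quad r\,b(x_0+rx,\,t_0+r^2t). \tag{2.3}
$$

We call this the rescaling at $(x_0,t_0)$ with scale $r$.

**Definition 2.1.** The data have *finite variation* if either $u_0'\in L^1(\mathbb R)$ (the line), or $u_0$ and $c$ have a common period in $x$ (the ring).

Let $Q_r=(-r,r)\times(-r^2,0]$.

**Lemma 2.2.** *Let $u$ be a smooth solution of (2.1) on $\mathbb R\times(-16,0]$ with $|u|\le M$ and $|b|\le B$. If $|u_x|\le L$ on $Q_4$, then*

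$$
\|u_x(\cdot,0)\|_{C^{1/2}[-1,1]}+|\Lambda u(0,0)|\le C(M,B,L).
$$

*Proof.* Take $\chi\in C_c^\infty(-4,4)$ equal to $1$ on $[-3,3]$, and write

$$
\Lambda u=\mathcal H(\chi u)_x+\Lambda((1-\chi)u).
$$

Uniformly in time, the first term is bounded in $L^8(\mathbb R)$ by the theorem of M. Riesz, and the second is bounded on $(-2,2)$. Hence $u_t-u_{xx}$ is bounded in $L^8(Q_2)$. The interior $W^{2,1}_8$ estimate and the parabolic Sobolev embedding [13] give the Hölder bound. This bound controls the part $|s|\le1$ of the integral defining $\Lambda u(0,0)$, and $M$ controls the rest. ∎

**Lemma 2.3.** *For $u_0\in C_b^\infty$, problem (2.1)–(2.2) has a unique maximal solution on $[0,T)$ that belongs to $C_b^\infty(\mathbb R\times[0,T'])$ for all $T'<T$. If $T<\infty$, then $u_x$ is unbounded. Moreover:*

*(a) $\inf u_0\le u\le\sup u_0$, and $R(u(t))$ is non-increasing.*

*(b) For data of finite variation, the total variation over the line or over one period is non-increasing. On the line, the limits $u_\pm=u(\pm\infty,t)$ are constant.*

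*Proof.* The map $u\mapsto(2\Lambda u+b)u_x$ is Lipschitz from bounded subsets of the Hölder space $C^{3/2}(\mathbb R)$ to $L^\infty$. Also

$$
\|e^{t\partial_x^2}\|_{L^\infty\to C^{3/2}}\le C(1+t^{-3/4}).
$$

The contraction principle therefore gives a unique solution, which continues as long as its $C^{3/2}$ norm is bounded. Schauder estimates give the higher derivatives, since $\Lambda$ maps $C^{j+3/2}$ to $C^{j+1/2}$.

On $[0,T']$ we have the linear equation $u_t=u_{xx}+d\,u_x$, where $d=2\Lambda u+b$ is smooth and bounded. The maximum principle gives the bounds on $u$, and hence a bound on $b$ that is independent of $T'$. By Lemma 2.2, a bound on $u_x$ then implies a bound in $C^{3/2}$. This proves the continuation criterion.

The function $w(x,x',t)=u(x',t)-u(x,t)$ is a bounded solution of

$$
w_t=w_{xx}+w_{x'x'}+d(x,t)w_x+d(x',t)w_{x'}\qquad(x<x'), \tag{2.4}
$$

and it vanishes for $x=x'$. Its supremum $R(u(t))$ is therefore non-increasing.

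Finally, $v=u_x$ solves $v_t=v_{xx}+(dv)_x$, which does not increase the $L^1$ norm. A linear equation $u_t=u_{xx}+du_x$ with bounded $d$ preserves limits at infinity. ∎

From now on $M$ and $B$ denote bounds for $|u|$ and $|b|$ on $[0,T)$. For data of finite variation we also have

$$
\Gamma:=\sup_{x\in\mathbb R,\ t<T}\int_x^{x+1}|u_x(s,t)|\,ds<\infty .
$$

### 2.2 Holomorphic functions in a half plane

Let $\mathbb C_-=\{z=x-iy:\ y>0\}$. For a real function $\varphi\in L^\infty$ define

$$
\mathcal P\varphi(z)=\frac1\pi\int\frac{y\,\varphi(s)\,ds}{(x-s)^2+y^2},\qquad
\mathcal W\varphi(z)=-\frac1\pi\int\frac{\varphi(s)\,ds}{(z-s)^2}.
$$

Then $\mathcal W\varphi=(-\partial_y+i\partial_x)\mathcal P\varphi$. Thus any holomorphic $F$ with $\operatorname{Im}F=\mathcal P\varphi$ satisfies $F_z=\mathcal W\varphi$. Directly from the definition,

$$
|\mathcal W\varphi|\le\|\varphi\|_\infty/y,\qquad|\partial_z\mathcal W\varphi|\le2\|\varphi\|_\infty/y^2 . \tag{2.5}
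$$

For a step function we have

$$
\mathcal W(\mathrm{const}+J\,\mathbf 1_{\{x>0\}})=\frac J{\pi z}. \tag{2.6}
$$

**Proposition 2.4.** *If $u\in C_b^\infty$ solves (2.1), then $h=\mathcal Pu$ and $W=\mathcal Wu$ satisfy*

$$
h_t=\operatorname{Im}(W_z+W^2)+\mathcal P(bu_x). \tag{2.7}
$$

*Proof.* Since $-\partial_y\mathcal Pu=\mathcal P\Lambda u$, the function $W$ is bounded and continuous up to the real axis, with boundary value $\Lambda u+iu_x$. So $\operatorname{Im}W^2$ is a bounded harmonic function with boundary value $2u_x\Lambda u$, and it equals $\mathcal P(2u_x\Lambda u)$. Also $\operatorname{Im}W_z=\mathcal Pu_{xx}$. Now apply $\mathcal P$ to (2.1). ∎

The quadratic term in (2.7) is continuous under weak-$*$ convergence of $u$. This allows us to pass to limits that are discontinuous on the real axis.

### 2.3 The equation obtained in the limit of small scales

**Proposition 2.5.** *Let $I=(-\infty,0]$ or $I=[0,1]$, and let $I_n\subset I$ be compact intervals that eventually contain every compact subset of $I$. Let $u_n$ be weak-$*$ continuous on $I_n$. Assume that $u_n$ is a $C_b^\infty$ solution of (2.1), with drift $b_n$, on each compact subinterval of the interior of $I_n$, and that*

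$$
|u_n|\le M,\qquad\sup_t\int\frac{|b_n\,\partial_xu_n|}{1+x^2}\,dx\longrightarrow0. \tag{2.8}
$$

*Then, along a subsequence, $u_n(t)$ converges weak-$*$ to some $U(t)$ for each $t\in I$. The functions $\mathcal Pu_n$ converge to $\mathcal PU$ with all spatial derivatives, locally uniformly in $\mathbb C_-\times I$. There is a function $F(z,t)$, holomorphic in $z$, such that*

$$
\operatorname{Im}F=\mathcal PU,\qquad|F_z|\le\frac My,\qquad|F_t|\le\frac{2M+M^2}{y^2}, \tag{2.9}
$$

*and $f=e^F$ solves $f_t=f_{zz}$.*

*Proof.* The harmonic functions $h_n=\mathcal Pu_n$ are bounded by $M$. By (2.5), (2.7) and (2.8), they are uniformly Lipschitz in $t$ on compact subsets of $\mathbb C_-$. A subsequence therefore converges, with all spatial derivatives, to a function $h$.

Any weak-$*$ limit point $U(t)$ of $u_n(t)$ satisfies $\mathcal PU(t)=h(t)$. Since $\mathcal P$ is injective, this limit point is unique. With $W=\mathcal WU$, the time-integrated form of (2.7) yields $h_t=\operatorname{Im}(W_z+W^2)$.

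Choose a holomorphic $F_0$ with $\operatorname{Im}F_0=h(\cdot,0)$, and put

$$
F=F_0+\int_0^t(W_z+W^2)\,d\tau .
$$

Then $\operatorname{Im}F=h$, so $F_z=W$ and $F_t=F_{zz}+F_z^2$. This is the heat equation for $e^F$. The bounds follow from (2.5). ∎

For data of finite variation, every sequence of rescalings with scales $r_n\to0$ satisfies (2.8). Indeed, if $r_n\le1$ and the centre is $x_n$, then

$$
\int\frac{|b_n\,\partial_xu_n|}{1+x^2}\,dx\le r_nB\sup_t\int\frac{|u_x(x_n+s,t)|}{1+s^2}\,ds\le Cr_nB\Gamma. \tag{2.10}
$$

No regularity of $b$ is used here. This matters for the elliptic kernel, where $b$ contains translates of $u$ and may become discontinuous at the blow-up time.

### 2.4 Solutions of the limiting equation

We first prove a Liouville theorem for limits defined for all negative times.

**Proposition 2.6.** *If $I=(-\infty,0]$ in Proposition 2.5, then $f$ is a polynomial, and its degree $m\ge0$ in $z$ is independent of $t$. For each $t$, the function $U(\cdot,t)$ is non-decreasing and*

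$$
U(+\infty,t)-U(-\infty,t)=m\pi .
$$

*Proof.* Given $(x,t)$, put $\ell=1+|x|+|t|^{1/2}$. We integrate the bounds (2.9) along the path

$$
(-i,0)\to(-i\ell,0)\to(-i\ell,t)\to(x-i\ell,t)\to(x-i,t).
$$

The first and last segments each contribute at most $M\log\ell$. The other two contribute at most a constant. Hence

$$
|f(x-i,t)|\le C(1+|x|+|t|^{1/2})^{2M}.
$$

Apply the interior derivative estimate for the heat equation on backward cylinders of radius $\lambda$. At a fixed point it gives $|\partial_x^jf(x-i,t)|\le C_j\lambda^{2M-j}$ for all large $\lambda$. So $\partial_z^jf=0$ for $j>2M$, first on the line $y=1$ and then in $\mathbb C_-$. The heat equation now gives $f=e^{t\partial_z^2}f(\cdot,0)$. This is a finite sum with constant leading coefficient.

Since $f=e^F$ in $\mathbb C_-$, its zeros $z_j(t)$ lie in the closed upper half plane. Taking boundary values of $\operatorname{Im}F$, we find

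$$
U(x,t)=\mathrm{const}+\sum_{j=1}^m\arg(x-i0-z_j(t)),\qquad\arg\in[-\pi,0]. \tag{2.11}
$$

The constant is an argument of the leading coefficient, and by continuity it is independent of $t$. Each summand increases from $-\pi$ to $0$. ∎

Forward in time, the absence of zeros restricts the initial jumps.

**Proposition 2.7.** *If $I=[0,1]$ in Proposition 2.5 and $U(\cdot,0)=\mathrm{const}+J\mathbf 1_{\{x>0\}}$, then $J\le\pi$.*

*Proof.* Suppose that $a=J/\pi>1$. By (2.6), $f(z,0)=C(iz)^a$ with $C\ne0$ and the principal branch. By (2.9), $f$ has polynomial growth on each horizontal line, uniformly for $t\in[0,1]$. Uniqueness for the heat equation gives $f(-iy,\frac12)=C\varphi(y)$, where

$$
\varphi(y)=\frac1{\sqrt{2\pi}}\int(y+is)^ae^{-s^2/2}\,ds .
$$

The function $\varphi$ is real, belongs to $C^1[0,\infty)$, and is asymptotic to $y^a$ at infinity. Since $f$ has no zeros, $\varphi>0$ on $(0,\infty)$.

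Gaussian integration by parts gives $\varphi''-y\varphi'+a\varphi=0$. Hence $\psi=e^{-y^2/2}(y\varphi'-\varphi)$ satisfies

$$
\psi'=(1-a)\,y\,e^{-y^2/2}\varphi<0,\qquad\psi(0)=-\varphi(0)\le0 .
$$

This contradicts $\psi(\infty)=0$. ∎

## 3 Regularity threshold for general kernels

In this section $u$ is the maximal solution of (2.1)–(2.2) with $u_0\in C_b^\infty$, and $T$ is its lifespan. The measure $\mu$ and the function $c$ are arbitrary.

### 3.1 Rise below the threshold

**Theorem 3.1.** *If $R(u_0)\le R_0<\pi$, then $T=\infty$ and*

$$
\|u_x(t)\|_\infty\le C(R_0,M,B)\,(1+t^{-1/2}).
$$

*Proof.* By Lemma 2.3 it suffices to prove the estimate for $t<T$. If it fails, there are solutions $u^n$ with the same $R_0,M,B$, and times $t_n$, such that $\ell_n(t)=\|u^n_x(t)\|_\infty$ satisfies $\ell_n(t_n)\ge n(1+t_n^{-1/2})$.

Let $s_n=\max(0,t_n-1)$, and let $t_n'$ maximise $(t-s_n)^{1/2}\ell_n(t)$ on $[s_n,t_n]$. Put $\tau_n=t_n'-s_n\le1$ and $L_n=\ell_n(t_n')$. Then

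$$
\tau_nL_n^2\ge n^2,\qquad\ell_n\le2L_n\quad\text{on }[t_n'-\tfrac34\tau_n,\,t_n'].
$$

Choose $x_n$ with $|u^n_x(x_n,t_n')|\ge L_n/2$, and rescale at $(x_n,t_n')$ with scale $1/L_n$. On $\mathbb R\times[-3n^2/4,0]$ the rescaled solutions $u_n$ satisfy

$$
|\partial_xu_n|\le2,\qquad|b_n|\le B/n,\qquad|\partial_xu_n(0,0)|\ge\tfrac12 .
$$

Thus Propositions 2.5 and 2.6 apply. The convergence $u_n(\cdot,0)\to U(\cdot,0)$ is locally uniform, so

$$
m\pi=R(U(\cdot,0))\le R_0<\pi .
$$

Hence $m=0$ and $U$ is constant. But by Lemma 2.2 the convergence also holds in $C^1[-1,1]$, so $|U_x(0,0)|\ge\frac12$. This is a contradiction. ∎

### 3.2 Quantisation of singularities

We now assume that the data have finite variation and that $T<\infty$. We have $|\mathcal P(bu_x)|\le CB\Gamma(1+1/y)$. By (2.7), the harmonic function $h_t$ is therefore bounded on $\{y\ge y_1\}\times[0,T)$ for every $y_1>0$, and so are its spatial derivatives.

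It follows that $h(t)$ converges as $t\to T$, and that $u(t)$ has a weak-$*$ limit $u_T$. By the bound $\Gamma$, the convergence holds in $L^1_{\rm loc}$ and $u_T$ has locally bounded variation. We set $u(\cdot,T)=u_T$ and

$$
J(x)=u_T(x+0)-u_T(x-0),\qquad S=\{x:\ J(x)\ne0\}.
$$

To compare different scales we use the scale-invariant quantity

$$
N(x,y,t)=y\,h_x(x-iy,t)=\frac1\pi\int\frac{y^2}{(x-s)^2+y^2}\,d_su(s,t). \tag{3.1}
$$

For fixed $y$ it is Lipschitz on $\mathbb R\times[0,T]$. By dominated convergence,

$$
\lim_{y\to0}N(x,y,T)=J(x)/\pi. \tag{3.2}
$$

For a limit as in Proposition 2.6, with zeros $z_j(0)=\alpha_j+i\beta_j$ and $\beta_j\ge0$, the same quantity at $x=t=0$ is

$$
N_\infty(y)=\sum_{j=1}^m\frac y{y+\beta_j}\cdot\frac{(y+\beta_j)^2}{(y+\beta_j)^2+\alpha_j^2}. \tag{3.3}
$$

Because $u_x$ changes sign, a steep rise might be cancelled by a nearby fall and leave no trace in $u_T$. The next lemma excludes this.

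**Lemma 3.2.** *There is $y_0>0$ with the following property. If $t\in[T/2,T)$, $y\le y_0$ and $N(x,y,t)>\frac12$, then $N(x,y',t)>\frac12$ for all $y'\in[y,y_0]$.*

*Proof.* Otherwise, taking first crossings of the level $\frac12$, we find points $(x_n,y_n,t_n)$ with $y_n\to0$ and $t_n\ge T/2$ at which $N=\frac12$ and $\partial_yN\le0$. Rescale at $(x_n,t_n)$ with scale $y_n$. By (2.10) and Propositions 2.5 and 2.6, we obtain a function (3.3) with $N_\infty(1)=\frac12$ and $N_\infty'(1)\le0$.

A summand of (3.3) is identically $1$ if $\alpha_j=\beta_j=0$. Otherwise it is positive and has positive derivative. Since $N_\infty(1)=\frac12$, there is at least one summand, and none is of the first kind. Hence $N_\infty'(1)>0$, a contradiction. ∎

**Theorem 3.3.** *Let the data have finite variation and let $T<\infty$.*

*(a) The set $S$ is non-empty and finite (modulo the period on a ring). At each $x_0\in S$ we have $J(x_0)=m\pi$, where $m$ is an integer and $1\le m\le R(u_0)/\pi$.*

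*(b) For every $\varepsilon>0$, $u_x$ is bounded on $\{\operatorname{dist}(x,S)\ge\varepsilon\}\times[0,T)$.*

*(c) With $x_0$ and $m$ as in (a), let $\xi_1,\dots,\xi_m$ be the zeros of the Hermite polynomial $H_m(\xi)=(-1)^me^{\xi^2}\partial_\xi^me^{-\xi^2}$. As $t\to T$,*

$$
u\big(x_0+2\xi\sqrt{T-t},\,t\big)\longrightarrow u_T(x_0-0)+\pi\,\#\{j:\ \xi_j<\xi\}\quad\text{in }L^1_{\rm loc}(d\xi).
$$

*In particular, $\sqrt{T-t}\,\|u_x(t)\|_\infty\to\infty$.*

*Proof.* *Step 1: the jumps.* Fix any $x_0$, and rescale at $(x_0,T)$ with any scales $r_n\to0$. By (2.10), Propositions 2.5 and 2.6 apply. The limit satisfies

$$
U(\cdot,0)=u_T(x_0-0)+J(x_0)\mathbf 1_{\{x>0\}}.
$$

Thus $J(x_0)=m\pi$ with an integer $m\ge0$. The bound on the total variation makes $S$ finite, and Lemma 2.3(a) gives $m\pi\le R(u_0)$.

By (2.6), $f(z,0)=Cz^m$. For $t<0$ we therefore have

$$
f(z,t)=Ce^{t\partial_z^2}z^m=C(-t)^{m/2}H_m\Big(\frac z{2\sqrt{-t}}\Big).
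$$

Formula (2.11) identifies $U(2\xi,-1)$ with the staircase in (c). The limit does not depend on the sequence $r_n$, so the whole family converges. The convergence holds in $L^1_{\rm loc}$ by the bound on the variation. If $m\ge1$ the limit is discontinuous, so the Lipschitz constants of the rescaled functions tend to infinity.

It remains to prove the following claim, which gives both (b) and $S\ne\emptyset$:

*If $|u_x(x_n,t_n)|\to\infty$, then a subsequence of $x_n$ converges to a point of $S$ (modulo the period on a ring).*

*Step 2: selection of points.* Necessarily $t_n\to T$. Start at $(x_n,t_n)$, and let $L$ be the value of $|u_x|$ at the current point. If $|u_x|>2L$ somewhere in the backward cylinder of radius $4/L$ about that point, move there and repeat. The process stops, because $u_x$ is bounded on $\mathbb R\times[0,t_n]$.

The displacements are bounded by geometric series whose sums tend to $0$ as $n\to\infty$. We may therefore assume that $L_n=|u_x(x_n,t_n)|\to\infty$, and that $|u_x|\le2L_n$ on the backward cylinder of radius $4/L_n$ about $(x_n,t_n)$.

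Rescale there with scale $1/L_n$. By Lemma 2.2, the limit has $|U_x(0,0)|=1$. Its degree $m$ is thus at least $1$. Since (3.3) tends to $m$ as $y\to\infty$, there is $Y$ such that, along a subsequence,

$$
N(x_n,Y/L_n,t_n)>\tfrac12 .
$$

*Step 3: passage to fixed scales.* Fix $y\in(0,y_0]$. Lemma 3.2 gives $N(x_n,y,t_n)>\frac12$ for large $n$. By Lipschitz continuity in time,

$$
\liminf_{n\to\infty}N(x_n,y,T)\ge\tfrac12 .
$$

On the line, $N(x,y_0,T)\to0$ as $|x|\to\infty$, because $u_T$ has finite total variation. Hence $x_n$ is bounded. On a ring we translate by periods. Any limit point $x_0$ satisfies $N(x_0,y,T)\ge\frac12$ for all $y\le y_0$. By (3.2), $J(x_0)\ge\pi/2$, so $x_0\in S$. ∎

### 3.3 Rise equal to the threshold

**Theorem 3.4.** *If the data have finite variation and $R(u_0)\le\pi$, then $T=\infty$.*

*Proof.* Suppose that $T<\infty$, and fix $t_1\in(0,T)$. Theorem 3.1, applied from time $t_1$, forces $R(u(t_1))=\pi$. The strong maximum principle for (2.4) gives $w(x,x',t_1)<\pi$ at all finite points. On a ring the supremum of $w$ is attained, and we have a contradiction.

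On the line, the supremum is attained in $-\infty\le x<x'\le\infty$. Suppose that it is attained with $x=-\infty$ and $x'$ finite. Then $u\le u_-+\pi$ everywhere, with equality at $(x',t_1)$. The strong maximum principle makes $u(\cdot,t_1)$ constant, which is impossible. The case of finite $x$ and $x'=\infty$ is excluded in the same way. Hence

$$
u_+-u_-=\pi,\qquad u_-\le u\le u_+,\qquad u(\cdot,t_1)>u_- .
$$

Choose $x_1<\min S-2$. By Theorem 3.3(b) and Lemma 2.2, the drift $d=2\Lambda u+b$ is bounded by some $B_1$ on $[x_1-1,x_1+1]\times[t_1,T)$. Put $q=1-(x-x_1)^2$ and $\psi=\varepsilon e^{-\gamma t}q^2$. On this rectangle,

$$
\psi_t-\psi_{xx}-d\,\psi_x\le-\varepsilon e^{-\gamma t}\big(\gamma q^2-(12+4B_1)q+8\big)\le0
$$

if $\gamma$ is large. For small $\varepsilon$ we have $\psi\le u-u_-$ on the parabolic boundary. By comparison, $u(x_1,t)\ge u_-+\varepsilon e^{-\gamma T}$ for $t_1\le t<T$.

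Also $\inf_{x\ge x_1}u(x,t_1)>u_-$, since $u_+>u_-$. We apply the maximum principle on $[x_1,\infty)\times[t_1,T']$ for each $T'<T$. It gives $u\ge u_-+\varepsilon'$ there, with $\varepsilon'>0$ independent of $T'$. Every jump of $u_T$ is therefore at most $\pi-\varepsilon'$. This contradicts Theorem 3.3(a). ∎

### 3.4 Rise above the threshold

Let $\eta\in C_c^\infty$ be non-negative with integral $1$, and put $\eta_\varepsilon=\varepsilon^{-1}\eta(\cdot/\varepsilon)$.

**Theorem 3.5.** *Let $u_*$ have bounded variation on the line or on the ring, and suppose that $u_*(+0)-u_*(-0)>\pi$. Then the solution with initial value $u_**\eta_\varepsilon$ has lifespan $T_\varepsilon=O(\varepsilon^2)$ as $\varepsilon\to0$.*

*In particular, for every $\mu$, every $c$ and every $R>\pi$, there are smooth data of rise $R$ that blow up in finite time. This holds both on the line and on the ring.*

*Proof.* Otherwise $T_{\varepsilon_n}/\varepsilon_n^2\to\infty$ for some $\varepsilon_n\to0$, where infinite lifespans are allowed. Put $r_n^2=\min(\varepsilon_n,T_{\varepsilon_n}/2)$. Then $r_n\to0$ and $\varepsilon_n/r_n\to0$.

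Rescale at $(0,0)$ with scale $r_n$. The rescaled solutions exist on $[0,1]$. The constants $M,B,\Gamma$ can be taken independent of $n$, so (2.10) gives (2.8). The rescaled initial values converge pointwise to $u_*(\pm0)$ for $\pm x>0$. This contradicts Proposition 2.7.

For the last assertion, take for $u_*$ a step or a square wave of height $R$. ∎

## 4 Application to traffic flow models

We return to (1.1) with a kernel (1.4) and $V_c\in C_b^\infty$. If $\rho_x\in L^1$, integration by parts gives

$$
\mathrm{p.v.}\!\int G(x-s)\rho_s\,ds=2A\Lambda\rho+(dg)*\rho+c_0, \tag{4.1}
$$

where $c_0=g(-\infty)\rho(+\infty)-g(+\infty)\rho(-\infty)$. For compactly supported $G$, (4.1) holds with $c_0=0$ for every $\rho\in C_b^\infty$. When the integral does not converge at infinity, as for the coth kernel on a ring, we take (4.1) with any fixed constant $c_0$ as its definition.

The function $u(x,t)=\frac AD\rho(x,t/D)$ then solves (2.1)–(2.2) with

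$$
\mu=A^{-1}dg,\qquad c=D^{-1}\big(c_0-V_c(x,t/D)\big).
$$

### 4.1 Range of validity of the coth and elliptic models

The function $\coth x-1/x$ is bounded and monotone, and $\mathrm{ns}(x,k)-1/x$ is smooth on $[-K,K]$. Hence all the kernels $G_k$, $0\le k\le1$, have the form (1.4) with the same $A$. We call $\rho_0\in C_b^\infty$ *admissible* if the data have finite variation and $0\le\rho_0\le\rho_{\max}$.

**Corollary 4.1.** *Fix $k\in[0,1]$ and $V_c$, on the line or on a ring. The solution of (1.1) with $G=G_k$ is global for every admissible $\rho_0$ if and only if*

$$
V_{\max}\,\delta\le\pi D. \tag{4.2}
$$

*When a solution with admissible data blows up, its density stays in $[0,\rho_{\max}]$. It develops finitely many upward jumps, each an integer multiple of $\pi D\rho_{\max}/(V_{\max}\delta)$.*

*Proof.* Admissible data satisfy $R(u_0)\le A\rho_{\max}/D=V_{\max}\delta/D$. Under (4.2), Theorem 3.4 applies. If (4.2) fails, apply Theorem 3.5 to a step or a square wave between $0$ and $\rho_{\max}$. The remaining assertions are Lemma 2.3(a) and Theorem 3.3. ∎

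The steepening of fronts with increasing $\delta$, observed in [9], thus leads to breakdown exactly when $\delta$ exceeds $\pi D/V_{\max}$. Breakdown occurs at the rear of a queue, where the density increases in the direction of travel. A non-increasing density of any amplitude stays smooth for all time.

### 4.2 Convergence to a single shock for the coth kernel

For the coth kernel, Theorem 3.4 lets us extend the convergence of the $N$-shock solutions in [9] to general data. Let $V_c$ be constant. In the frame moving with this velocity, the equation is

$$
u_t=u_{xx}+2(\mathcal Tu_x)u_x,\qquad\mathcal Tv=\frac1{2\delta}\,\mathrm{p.v.}\!\int\coth\frac{\pi(x-s)}{2\delta}\,v(s)\,ds. \tag{4.3}
$$

The proof below uses the linearisation of [3, 9] and the large-time argument of Hopf [14]. For monotone data, part (c) is the supercritical blow-up studied in [3, 4].

**Proposition 4.2.** *Let $u_0\in C_b^\infty$ satisfy $\int(1+|s|)|u_0'|\,ds<\infty$ and $J=u_+-u_->0$. Put*

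$$
\kappa=\frac J{2\delta},\qquad\bar u=\frac{u_++u_-}2,\qquad x_*=\frac1J\int s\,u_0'(s)\,ds .
$$

*(a) If $J<\pi$ and $R(u_0)\le\pi$, the solution of (4.3) is global. As $t\to\infty$ it converges uniformly to the shock*

$$
\bar u+\arctan\Big(\tan\frac J2\,\tanh\kappa(x-x_*)\Big).
$$

*(b) If $J=R(u_0)=\pi$, the solution is global and $\|u_x(t)\|_\infty\to\infty$.*

*(c) If $J>\pi$, the solution blows up in finite time.*

*Proof.* In the strip $|\operatorname{Im}z|<\delta$, with $x=\operatorname{Re}z$, define

$$
\Omega(z,t)=\frac1{2\delta}\int\tanh\frac{\pi(z-s)}{2\delta}\,u_x(s,t)\,ds,\qquad
F_0(z)=\frac1\pi\int\log\Big(2\cosh\frac{\pi(z-s)}{2\delta}\Big)u_0'(s)\,ds .
$$

For $t\le T'<T$, the functions $\Omega$ and $\Omega_z$ are bounded and continuous on the closed strip. The Plemelj formula gives $\Omega(x\pm i\delta)=\mathcal Tu_x\pm iu_x$.

Let $h$ be the bounded harmonic function in the strip with boundary values $\pm(u-\bar u)$. Comparing boundary values, we find

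$$
h(\cdot,0)=\operatorname{Im}F_0,\qquad h_x=\operatorname{Im}\Omega,\qquad h_t=\operatorname{Im}(\Omega_z+\Omega^2).
$$

Hence $F=F_0+\int_0^t(\Omega_z+\Omega^2)\,d\tau$ has imaginary part $h$, and $F_z-\Omega$ is real and independent of $z$. As $x\to+\infty$ we have $h\to\kappa\operatorname{Im}z$ and $\Omega\to\kappa$, so $F_z=\Omega$. Thus $f=e^F$ is a solution of the heat equation with no zeros and at most exponential growth in $x$. It is therefore given by the heat kernel on each horizontal line.

Next,

$$
F_0(z)=\pm\kappa(z-x_*)+\frac1\pi\int\log\big(1+e^{\mp\pi(z-s)/\delta}\big)u_0'(s)\,ds .
$$

Uniformly in the strip, the logarithm is bounded in modulus by $C(\pm(s-x))_++\lambda(x-s)$, for some $\lambda\in L^1$. The function $u_0'$ has a finite first moment and tends to $0$ at infinity. So the last integral tends to $0$ as $x\to\pm\infty$.

Put $\phi=2\cosh\kappa(z-x_*)$. For each $\varepsilon>0$ we obtain $|f(z,0)-\phi|\le\varepsilon\cosh\kappa x+C_\varepsilon$, and hence

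$$
|e^{-\kappa^2t}f-\phi|\le\varepsilon\cosh\kappa x+C_\varepsilon e^{-\kappa^2t}\qquad(t<T). \tag{4.4}
$$

If $J>\pi$, then $\phi$ vanishes at $x_*+i\pi\delta/J$, which lies inside the strip. By (4.4) and Hurwitz's theorem, $T=\infty$ is impossible. This proves (c).

In cases (a) and (b), $T=\infty$ by Theorem 3.4. If $J<\pi$, then $|\phi|\ge2\cos(J/2)\cosh\kappa(x-x_*)$, so $e^{-\kappa^2t}f/\phi\to1$ uniformly on the closed strip. Both $h$ and $\arg\phi$ vanish on the real axis. Thus $h\to\arg\phi$ uniformly, which gives (a).

If $J=\pi$, this convergence is locally uniform in the open strip. Then $u(t)$ converges weak-$*$ to the discontinuous function $\bar u+\frac\pi2\operatorname{sgn}(x-x_*)$, which gives (b). ∎

Part (b) shows that the uniform gradient bound of Theorem 3.1 cannot be extended to $R_0=\pi$.

### 4.3 Travelling fronts for the elliptic kernel

**Remark 4.3.** The elliptic model has the same threshold and the same quantisation law as the coth model, but it differs at large scales. For $k<1$ and constant $V_c$, it has no non-constant travelling wave $\rho\in C_b^\infty$ with $v=\rho_x\in L^1$.

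Indeed, such a wave satisfies $Dv'=-(G_k*v+\sigma)v$ for some constant $\sigma$. Since $G_k$ is odd and compactly supported, $G_k=\Phi'$ in the sense of distributions with $\Phi\in L^1$. Therefore

$$
v=C\exp\big(-(\Phi*v+\sigma x)/D\big).
$$

The function $\Phi*v$ is bounded, so $v$ is integrable only if $C=0$.

## 5 Concluding Remarks

We have determined the regularity threshold of (1.1) for all kernels of the form (1.4). A solution of finite variation can break down only by forming upward jumps that are integer multiples of $\pi D/A$. It is global whenever its initial rise is at most $\pi D/A$, and this constant is optimal for every such kernel. For the coth and elliptic traffic models, this gives the exact range $V_{\max}\delta\le\pi D$ of global solvability.

Some questions remain. The constant in Theorem 3.1 comes from a compactness argument and is not explicit. The endpoint result and the description of singularities assume finite variation. We have not determined the exact blow-up rate, nor which multiplicities $m$ occur for a given kernel. The large-time behaviour of the elliptic model is also open.
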